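\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eo}{\mathbf e}

\begin{document}

\title{On the power of two choices\\ when the oldest ball leaves first}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For greedy two-choice allocation with first-in-first-out deletions, the mean
difference between the largest and the smallest load is shown to be bounded
independently of the number of balls. The same bound holds for parallel Erlang
systems with constant service times, at every arrival rate. Both results follow
from a drift criterion for moving sums.
\end{abstract}

\section{Introduction}

Let balls be placed one after another into $n$ bins, each ball sampling two bins
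at random and taking the less loaded one. Azar, Broder, Karlin and Upfal
\cite{ABKU} showed that for $n$ balls this greedy rule gives a maximum load of
$\log_2\log n+O(1)$ with high probability. Berenbrink, Czumaj, Steger and
V\"ocking \cite{BCSV} later found the property that matters most in a heavily
loaded system: the excess of the maximum load over the average obeys the same
bound {\em whatever the number $m$ of balls}. With a single choice, this excess
grows like $\sqrt m$. Bounds independent of $m$ have since been obtained for
weighted balls \cite{PTW} and for unreliable comparisons \cite{LS}, among other
variants.

In most applications balls also leave, and it is much less clear when
independence of $m$ survives. Random deletions were considered already in
\cite{ABKU}, and exponential lifetimes in \cite{LM}. The heavily loaded case with
random deletions was treated recently in \cite{BFKN}. For a sequence of deletions
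that is arbitrary but fixed in advance, the witness tree method \cite{Cole},
\cite{Vocking} bounds the maximum load by $\log_2\log n+O(m/n)$. The error here
is of the order of the average load itself. Bansal and Kuszmaul \cite{BK} proved
that in this generality the greedy rule does lose its advantage: with four bins
and at most $m$ balls present, a suitable sequence produces a load of
$m/4+\Omega(\sqrt m)$ with probability bounded away from zero. They also designed
a different rule with maximum load $m/n+O(\log m)$.

These results leave open the simplest deterministic order of deletions, in which
the oldest ball leaves first. This is the order produced by a sliding window, by
a fixed expiry time, or by calls of constant duration. For a single telephone
exchange, constant durations cause no difficulty, since by Sevastyanov's theorem
\cite{Seva} the stationary number of calls depends on the service distribution
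only through its mean. For parallel exchanges, such insensitivity is tied to a
balance property of the routing \cite{BJP}, which the greedy rule does not have.
The fixed point of the mean field equations is insensitive \cite{VMM}, but that
alone gives no bound for a finite system.

The obstacle is that the deletions replay the insertions. While a bin is heavy it
receives few balls, so $m$ steps later it loses few balls, and this may cancel
the drift created by the two choices. There is no fresh randomness in the
deletions to prevent the cancellation, and the usual potentials, which depend on
the loads only, need not decrease on average.

The purpose of this paper is to show that independence of $m$ holds nevertheless.
The stationary mean difference between the largest and the smallest load is at
most $Cn^2\log n$ for all $m$. To the best of our knowledge, no bound independent
of $m$ was available for any $n\ge3$. We do not claim that the dependence on $n$
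is optimal for the exact greedy rule. If comparisons may err by $b$, our bound
gains a term $Cnb$, and we show that this term is of the right order. Without
deletions, such errors lead to an excess of only $O(b+\log n)$ \cite{LS}.

The proof uses a Lyapunov function that depends on the ages of the balls,
including balls that have already left. It is a smoothed relative of the
truncated variation of a path \cite{Loch}, in which the charge for a turning
point grows with its age. The passage from a drift condition to exponential
moments is classical \cite{Hajek}, and is familiar in allocation problems from
\cite{PTW}. The new step is a matrix inequality, Lemma \ref{Lmat}, which compares
the process with its own delayed copy.

Section 2 describes the model and Section 3 states the results. Section 4
introduces the Lyapunov function and collects four lemmas. The drift criterion is
proved in Section 5, and the statements about allocation in Section 6.

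\section{The setting: allocation in a sliding window}

Fix integers $n\ge2$, $d\ge2$, $m\ge1$ and a number $b\ge0$. At time $0$ there are
$m$ balls, ordered by age and placed arbitrarily in the bins $1,\dots,n$. Let
$X_t=(X^1_t,\dots,X^n_t)$ be the vector of loads at time $t$. At step $t+1$ a new
ball samples $d$ bins, uniformly, with replacement and independently of the past.
A sampled bin $j$ is called {\em admissible} if
\[
X^j_t\le X^i_t+b\quad\mbox{for every sampled bin } i .
\]
The new ball is put into an admissible bin, and then the oldest ball is removed.
The choice among admissible bins may depend on the whole past and on additional
randomness. Any such rule will be called {\em $b$-tolerant}. The quantity of
interest is the {\em gap}
\begin{equation}\label{gap}
\Delta_t:=\max_i X^i_t-\min_i X^i_t ,
\end{equation}
which dominates the excess $\max_iX^i_t-m/n$.

The {\em greedy rule} is the case $b=0$ with ties broken uniformly. The vector
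$X_t$ alone does not determine which bin loses the next ball. However, the list
of the bins of the $m$ balls, in order of age, is a Markov chain on
$\{1,\dots,n\}^m$. All its $m$-step transition probabilities are at least
$n^{-dm}$, so it converges to a unique stationary distribution $\mu$.

Let $\xi_t$ be the unit vector that marks the bin chosen at step $t$. Then
\begin{equation}\label{window}
X_t=\xi_{t-m+1}+\dots+\xi_t,\qquad t\ge m .
\end{equation}

We also consider the corresponding {\em parallel Erlang system}. It has $n$
groups of $N$ servers each, where $1\le N\le\infty$. Customers arrive in a Poisson
flow of rate $\lambda$, and every service lasts exactly one unit of time. A
customer samples $d$ groups and goes to the least occupied of them, with ties
broken uniformly. If that group is full, the customer is lost. A unit of time
without arrivals empties the system. Hence the process of elapsed service times
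is regenerative with a finite mean cycle, and it has a unique stationary
distribution. The gap is defined by (\ref{gap}), with the numbers of busy servers
as loads.

\section{Bounds for the gap: Main results}

Below, $C$ denotes absolute constants, whose values may change from line to line.

\begin{Theorem}\label{Talloc}
For every initial state, every $b$-tolerant rule and every $T\ge1$,
\begin{equation}\label{main}
\frac1T\sum_{t=m}^{m+T-1}E\Delta_t\le
C\left(b\,n^{d-1}+d\,n^{2d-2}\log n+\frac{d\,n^{d-2}\,m^2}{T}\right).
\end{equation}
In particular, for the greedy rule with two choices and for every $m$,
\begin{equation}\label{stat}
E_\mu\Delta\le C\,n^2\log n .
\end{equation}
\end{Theorem}

This is a special case of the following criterion, which requires no Markov
property. We write $E_t$ for $E(\,\cdot\mid\F_t)$.

\begin{Theorem}\label{Tdrift}
Let $(\xi_t)_{t\ge1}$ be adapted to a filtration $(\F_t)_{t\ge0}$ and take values
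in $[-1,1]^n$. Define $X_t$ and $\Delta_t$ for $t\ge m$ by (\ref{window}) and
(\ref{gap}). Assume that there are $a,\delta\in(0,1]$ and $b\ge0$ such that, for
all $i$ and $j$,
\begin{align}
E_t|\xi^i_{t+1}|&\le a, && t\ge0, \label{A}\\
E_t(\xi^i_{t+1}-\xi^j_{t+1})&\ge\delta a
\quad\mbox{on }\{X^j_t>X^i_t+b\}, && t\ge m. \label{B}
\end{align}
Then for every $T\ge1$,
\begin{equation}\label{general}
\frac1T\sum_{t=m}^{m+T-1}E\Delta_t\le
C\left(\frac b\delta+\frac{\log(n/\delta)}{\delta^2}
+\frac{a\,m^2}{\delta\,T}\right).
\end{equation}
\end{Theorem}

\begin{Corollary}\label{Cor}
In the parallel Erlang system, the stationary mean of the gap is at most
$C\,d\,n^{2d-2}\log n$, for all $\lambda>0$ and all $N\le\infty$.
\end{Corollary}

The last statement shows that deletion in order of age can amplify errors of
comparison by a factor of order $n$.

\begin{Proposition}\label{Plow}
Let $d=2$ and $n\ge20$. There is $c_n>0$ with the following property. For every
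sufficiently large $b$ there exist $m\le n^4b$, an initial state and a
$b$-tolerant rule such that, with probability at least $1/2$,
\[
\max_iX^i_t-\frac mn\ge\frac{nb}{32}\qquad\mbox{for all } 0\le t\le e^{c_nb}.
\]
\end{Proposition}

\noindent
{\em Remark 1.} Take $T=\lfloor e^{c_nb}\rfloor-m$ in this example and let
$b\to\infty$. The left hand side of (\ref{main}) is at least $nb/64$, while the
last two terms on the right are $o(b)$. So for $d=2$ the term $bn$ in
(\ref{main}) is optimal up to an absolute constant.

\medskip\noindent
{\em Remark 2.} Condition (\ref{B}) concerns only the term that enters the sum
(\ref{window}). The increment of $X_t$ is $\xi_{t+1}-\xi_{t+1-m}$, and its
conditional mean may widen the gap however large the gap already is. For this
reason drift theorems such as those of \cite{Hajek} do not apply to $X_t$.

\medskip\noindent
{\em Remark 3.} The tolerance $b$ covers several variants of the model. Removing
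the oldest ball before the comparison corresponds to $b=1$. Comparing loads that
are up to $r$ steps out of date corresponds to $b=2r$. So do arbitrary lifetimes
between $m-r$ and $m+r$, for which each true load differs from (\ref{window}) by
at most $r$.

\section{Lyapunov function, supermartingales, estimates}

In this section and the next one, the assumptions of Theorem \ref{Tdrift} are in
force. Put $Y_t:=\xi_1+\dots+\xi_t$ and $Y_0:=0$, so that $X_t=Y_t-Y_{t-m}$.

\medskip\noindent
{\em Motivation.} This paragraph is not used in the proofs. Take $n=2$, $b=0$ and
ignore the noise. The path $Y^1-Y^2$ falls while it is above its copy delayed by
$m$, and rises while it is below. Its turning points therefore lie on the delayed
copy, and a peak can reappear later than one period after its predecessor only by
losing height. Consider the variation of the past of this path, with each turning
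point charged in proportion to its age. Over one period this quantity drops by at
least the current gap. Noise adds a constant at each turning point, and we pay for
it by letting all turning points age by $k$ additional steps. Finally, the maximum
over turning points is replaced by a sum of exponentials, which avoids a loss of
order $\log m$.

\medskip\noindent
{\em Constants.} Let
\[
\beta:=\frac\delta8,\qquad \kappa:=\frac{a\delta^2}{16},\qquad
q:=1-\frac\kappa2,\qquad R:=\frac6\delta\,e^{\beta b},
\]
\[
k:=\left\lceil\frac2\kappa\log(4R)\right\rceil,\qquad
B:=\left\lceil\frac{64}\delta\right\rceil,\qquad L:=Bm+k .
\]
To each age $r=0,1,\dots$ assign two weights,
\[
g_r:=\frac{q^r}{nR},\qquad w_r:=\kappa R\,g_r=\frac{\kappa\,q^r}{n}.
\]
Since $R\ge6$ and $q^k\le e^{-\kappa k/2}\le1/(4R)$, we have
\begin{equation}\label{weights}
g_r\le\frac1{2n},\qquad g_{r+1}=q\,g_r,\qquad
w_{r+k}\le\frac{\kappa g_r}4,\qquad \sum_{r\ge0}n\,w_r=2 .
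\end{equation}

\noindent
{\em The Lyapunov function.} Let $I$ be the $n\times n$ identity matrix, $J$ the
matrix of ones, $\one$ the column of ones, and $\eo$ the row $(1,0,\dots,0)$.
Inequalities between vectors or matrices are understood entrywise. Define
\[
D_s:=\mathrm{diag}\,(e^{-\beta\xi^1_s},\dots,e^{-\beta\xi^n_s}),\qquad
A_{r,s}:=(I+w_rJ)D_s ,
\]
and, for $t\ge L$,
\begin{equation}\label{Z}
Z_t:=\eo\,A_{L-1,\,t-L+1}\cdots A_{1,\,t-1}\,A_{0,\,t}\,\one .
\end{equation}
In each factor, the first index is an age and the second is a time. The sequence
$(-\xi_t)$ also satisfies (\ref{A}) and (\ref{B}), as one sees by exchanging $i$
and $j$. Let $\bar Z_t$ be the quantity (\ref{Z}) built from $(-\xi_t)$, and set
\[
V_t:=\log Z_t+\log\bar Z_t .
\]
For fixed parameters, all random variables in this section and the next are
bounded. We shall often use the inequality $e^x\le1+2x$ for $0\le x\le1$.

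\begin{Lemma}\label{Lcrude}
For $t\ge m$,
\begin{equation}\label{crude}
E\Delta_t\le4am+2\log n .
\end{equation}
If $1\le p\le t$ and $y$ is a nonnegative $\F_{t-p}$-measurable row, then
\begin{equation}\label{prod}
E_{t-p}\bigl(y\,A_{p-1,\,t-p+1}\cdots A_{0,\,t}\,\one\bigr)
\le e^{2+2a\beta p}\;y\one .
\end{equation}
Finally, $V_t\ge0$ and $EV_t\le8a\beta L$ for $t\ge L$.
\end{Lemma}

\noindent{\bf Proof.}
By (\ref{A}), $E\exp|X^i_t|\le(1+2a)^m$. Jensen's inequality gives
$E\max_i|X^i_t|\le2am+\log n$, and (\ref{crude}) follows.

Again by (\ref{A}), $E_{s-1}D_s\one\le(1+2a\beta)\one$. Hence
$E_{s-1}A_{r,s}\one\le(1+nw_r)(1+2a\beta)\one$. Successive conditioning and the
last relation in (\ref{weights}) give (\ref{prod}).

Dropping every $J$ in (\ref{Z}) gives $Z_t\ge\exp(-\beta(Y^1_t-Y^1_{t-L}))$. In the
same way $\bar Z_t\ge\exp(\beta(Y^1_t-Y^1_{t-L}))$, so $V_t\ge0$. By (\ref{prod})
and Jensen's inequality, $EV_t\le4+4a\beta L$. It remains to note that
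$a\beta L\ge\kappa k\ge1$. \hfill$\square$

\begin{Lemma}\label{Lexp}
For $t\ge m$ and all $i,j$, the variable
$Q^{ij}_t:=E_t\exp(\beta(\xi^j_{t+1}-\xi^i_{t+1}))$ satisfies
\begin{equation}\label{Q}
Q^{ij}_t\le2,\qquad
Q^{ij}_t\le1-\kappa+\kappa R\,e^{\beta(X^i_t-X^j_t)} .
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
Let $\zeta:=\xi^j_{t+1}-\xi^i_{t+1}$. Then $|\zeta|\le2$, $E_t|\zeta|\le2a$ and
$E_t\zeta^2\le4a$. Since $e^x\le1+x+x^2$ for $|x|\le1$, and $4a\beta^2=\kappa$,
\[
Q^{ij}_t\le1+\beta E_t\zeta+\kappa .
\]
If $X^j_t>X^i_t+b$, then $\beta E_t\zeta\le-\beta\delta a=-2\kappa$ by (\ref{B}),
so $Q^{ij}_t\le1-\kappa$. Otherwise we use
$\beta E_t\zeta\le2a\beta=4\kappa/\delta$ and get
$Q^{ij}_t\le1-\kappa+6\kappa/\delta\le2$. In this case
$6/\delta\le R\,e^{\beta(X^i_t-X^j_t)}$, which gives the second bound.
\hfill$\square$

\medskip
For $s\ge m$ introduce the matrices
\[
\Lambda_s:=\mathrm{diag}\,(e^{\beta X^1_s},\dots,e^{\beta X^n_s}),\qquad
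H_{r,s}:=(I+g_rJ)\Lambda_s .
\]
The next lemma is the heart of the proof. Moving $H$ to the left through a factor
of time $s$ turns it into a factor of time $s-m$ whose age is smaller by $k$.

\begin{Lemma}\label{Lmat}
For $s>m$ and $r\ge0$,
\begin{equation}\label{mat}
E_{s-1}\bigl(A_{r+k,\,s}\,H_{r,\,s}\bigr)\le H_{r+1,\,s-1}\,A_{r,\,s-m}.
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
Write $\Lambda:=\Lambda_{s-1}$ and $G:=\Lambda D_{s-m}$. The matrix $G$ is
nonnegative and $\F_{s-1}$-measurable. The identity
$X_s-\xi_s=X_{s-1}-\xi_{s-m}$ says that $D_s\Lambda_s=G$. Therefore
\[
A_{r+k,s}H_{r,s}=(I+w_{r+k}J)\,(I+g_rD_sJD_s^{-1})\,G .
\]
The matrix $Q:=E_{s-1}(D_sJD_s^{-1})$ has entries $Q^{ij}_{s-1}$. By Lemma
\ref{Lexp},
\[
JQ\le2nJ,\qquad Q\le(1-\kappa)J+\kappa R\,\Lambda J\Lambda^{-1}.
\]
Since $\kappa Rg_r=w_r$, the left hand side of (\ref{mat}) is at most
\[
\Bigl(I+\bigl[w_{r+k}(1+2ng_r)+(1-\kappa)g_r\bigr]J
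+w_r\Lambda J\Lambda^{-1}\Bigr)G .
\]
By (\ref{weights}), the expression in square brackets does not exceed
$\kappa g_r/2+(1-\kappa)g_r=g_{r+1}$. On the other hand, the right hand side of
(\ref{mat}) equals
\[
(I+g_{r+1}J)(I+w_r\Lambda J\Lambda^{-1})\,G
\ge\bigl(I+g_{r+1}J+w_r\Lambda J\Lambda^{-1}\bigr)G .
\]
This proves (\ref{mat}). \hfill$\square$

\medskip
The last lemma will control the oldest end of the product (\ref{Z}).

\begin{Lemma}\label{Losc}
Let $m\ge2k$ and $\sigma\ge m$. For $1\le j\le n$ and $u\ge\sigma-m$ put
\[
W^j_u:=\exp\bigl(\beta(Y^1_u-Y^j_u)-\beta(Y^1_\sigma-Y^j_\sigma)\bigr),
\qquad
W^j_*:=\max_{\sigma-m\le u\le\sigma+(B-1)m}W^j_u .
\]
Then $g_{Bm}\sum_jEW^j_*\le1$.
\end{Lemma}

\noindent{\bf Proof.}
Fix $j$ and omit it from $W^j$. Let $\Gamma:=e^{4a\beta m}$. By (\ref{A}), for
every $s\ge0$,
\begin{equation}\label{block}
E_s\exp\Bigl(\beta\sum_{u=s+1}^{s+m}(|\xi^1_u|+|\xi^j_u|)\Bigr)\le\Gamma .
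\end{equation}
As $W_\sigma=1$, this gives $E\max_{\sigma-m\le u\le\sigma}W_u\le\Gamma$.

For $u\ge\sigma$ we have $W_u\,e^{\beta(X^j_u-X^1_u)}=W_{u-m}$. So Lemma
\ref{Lexp} yields
\[
E_uW_{u+1}=W_u\,Q^{j1}_u\le(1-\kappa)W_u+\kappa R\,W_{u-m}.
\]
By induction on $h=0,1,\dots$, and on $u$ for each $h$, it follows that
\[
EW_u\le\Gamma R^h\qquad\mbox{for }\ \sigma-m\le u\le\sigma+hm .
\]
By (\ref{block}), the maximum of $W_u$ over $\sigma+hm\le u\le\sigma+(h+1)m$ then
has mean at most $\Gamma^2R^h$. Summing over the blocks, we get
\[
EW_*\le\Gamma+\Gamma^2\sum_{h=0}^{B-2}R^h\le\Gamma^2R^B .
\]
The choice of $B$ gives $\Gamma^2=e^{a\delta m}\le e^{\kappa Bm/4}$. Also
$\log R\le\kappa k/2\le\kappa m/4$, so $R^B\le e^{\kappa Bm/4}$. Since
$n\,g_{Bm}\le e^{-\kappa Bm/2}$, the lemma follows. \hfill$\square$

\section{Proof of Theorem \ref{Tdrift}}

\noindent{\bf 1.}
Denote
\[
F:=\frac b\delta+\frac{\log(n/\delta)}{\delta^2},\qquad
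\Theta:=2+2a\beta k+\log(2nR)+B\log n .
\]
From the definitions of the constants,
\begin{equation}\label{consts}
ak\le1+\frac{32}{\delta^2}\log\frac{24}\delta+\frac{4b}\delta\le CF,
\qquad \frac\Theta\beta\le CF .
\end{equation}
If $m<2k$, then (\ref{crude}) gives $E\Delta_t\le8ak+2\log n\le CF$, and there is
nothing more to prove. So let $m\ge2k$. In steps 2--6 we establish the drift
inequality
\begin{equation}\label{drift}
EV_{t+k}+\beta\,E\Delta_t\le EV_{t-m}+2\Theta,\qquad t\ge m+L .
\end{equation}

\medskip\noindent{\bf 2.}
Fix $t\ge m+L$ and put $\sigma:=t-Bm$, so that $\sigma\ge m+k$. For
$\sigma\le s\le t$ define three rows:
\begin{align*}
y_\sigma&:=\eo, & y_s&:=y_{s-1}\,A_{t-s+k,\,s}\quad(s>\sigma),\\
&& v_s&:=y_s\,H_{t-s,\,s},\\
z_\sigma&:=v_\sigma, & z_s&:=z_{s-1}\,M_s\quad(s>\sigma),
\end{align*}
where $M_s:=A_{t-s,\,s-m}$. Thus $y_t$ contains the first $Bm$ factors of
$Z_{t+k}$, while
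\[
M:=M_{\sigma+1}\cdots M_t
\]
consists of the last $Bm$ factors of $Z_{t-m}$. All entries of $v_s$ and $z_s$ are
positive. Multiplying (\ref{mat}), with $r=t-s$, on the left by $y_{s-1}$, we
obtain
\begin{equation}\label{super}
E_{s-1}v_s\le v_{s-1}M_s,\qquad \sigma<s\le t .
\end{equation}

\medskip\noindent{\bf 3.}
Let $\rho_s:=\max_i v^i_s/z^i_s$, so that $\rho_\sigma=1$. We estimate $\rho_t$ one
period at a time, using the fact that $M_s$ is known $m$ steps in advance.

Take $u=\sigma+hm$ with $0\le h<B$. The matrices $M_{u+1},\dots,M_{u+m}$ are
$\F_u$-measurable, and hence so is $z_{u+m}$. By (\ref{super}), every coordinate of
\[
v_s\,M_{s+1}\cdots M_{u+m},\qquad u\le s\le u+m,
\]
is a supermartingale in $s$. Consequently,
\[
E_uv_{u+m}\le v_u\,M_{u+1}\cdots M_{u+m}\le\rho_u\,z_{u+m}.
\]
Divide the $i$th coordinate by $z^i_{u+m}$ and sum over $i$. This gives
$E_u\rho_{u+m}\le n\rho_u$, and therefore $E\rho_t\le n^B$. Since
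$v_t\one\le\rho_t\,z_t\one$, Jensen's inequality shows that
\begin{equation}\label{middle}
E\log(v_t\one)\le E\log(z_t\one)+B\log n .
\end{equation}

\medskip\noindent{\bf 4.}
We bound the left hand side of (\ref{middle}) from below. Keeping only the term
with $J$ in $H_{0,t}$, we have
\[
v_t\one\ge g_0\,(y_t\one)\sum_je^{\beta X^j_t}
\ge\frac{y_t\one}{nR}\,\exp\bigl(\beta\max_jX^j_t\bigr).
\]
Further, $Z_{t+k}=y_t\,A_{k-1,\,t+1}\cdots A_{0,\,t+k}\,\one$. So (\ref{prod}) and
the conditional Jensen inequality give
$E\log Z_{t+k}\le E\log(y_t\one)+2+2a\beta k$. Hence
\begin{equation}\label{left}
E\log Z_{t+k}+\beta\,E\max_jX^j_t\le E\log(v_t\one)+2+2a\beta k+\log(nR).
\end{equation}

\medskip\noindent{\bf 5.}
Now we bound the right hand side of (\ref{middle}) from above. By definition,
\begin{equation}\label{zt}
z_t\one=\eo\,H_{Bm,\,\sigma}M\one
=e^{\beta X^1_\sigma}(M\one)_1+g_{Bm}\sum_je^{\beta X^j_\sigma}(M\one)_j .
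\end{equation}
Expand the product $M$, and group the terms according to the first factor in which
$J$ is chosen. As all rows of $J$ are equal,
\[
(M\one)_j=\sum_{u=\sigma-m}^{t-m}c_u\exp\bigl(-\beta(Y^j_u-Y^j_{\sigma-m})\bigr),
\]
where the random coefficients $c_u\ge0$ do not depend on $j$. Here $u<t-m$
corresponds to a first $J$ in the factor of time $u+1$, and $u=t-m$ to the term
with no $J$. Using $X_\sigma=Y_\sigma-Y_{\sigma-m}$ and the notation of Lemma
\ref{Losc}, we find
\[
e^{\beta X^j_\sigma}(M\one)_j
=\sum_uc_u\,e^{-\beta(Y^j_u-Y^j_\sigma)}
=\sum_uc_u\,e^{-\beta(Y^1_u-Y^1_\sigma)}\,W^j_u
\le W^j_*\,e^{\beta X^1_\sigma}(M\one)_1 .
\]
Next, dropping $J$ from the first $k$ factors of $Z_{t-m}$ gives
\[
Z_{t-m}\ge\exp\bigl(-\beta(Y^1_{\sigma-m}-Y^1_{\sigma-m-k})\bigr)\,(M\one)_1 .
\]
Put $S:=Y^1_\sigma-Y^1_{\sigma-m-k}$. Substituting the last two bounds into
(\ref{zt}), we get
\[
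z_t\one\le e^{\beta S}\,Z_{t-m}\Bigl(1+g_{Bm}\sum_jW^j_*\Bigr).
\]
By Lemma \ref{Losc} and Jensen's inequality,
\begin{equation}\label{right}
E\log(z_t\one)\le E\log Z_{t-m}+\beta\,ES+\log2 .
\end{equation}

\medskip\noindent{\bf 6.}
Together, (\ref{left}), (\ref{middle}) and (\ref{right}) give
\[
E\log Z_{t+k}+\beta\,E\max_jX^j_t\le E\log Z_{t-m}+\beta\,ES+\Theta .
\]
The same inequality for the sequence $(-\xi_t)$ reads
\[
E\log\bar Z_{t+k}-\beta\,E\min_jX^j_t\le E\log\bar Z_{t-m}-\beta\,ES+\Theta .
\]
When the two are added, $ES$ cancels and (\ref{drift}) follows.

\medskip\noindent{\bf 7.}
Sum (\ref{drift}) over $m+L\le t\le m+T-1$, a range that may be empty. The
differences $EV_{t-m}-EV_{t+k}$ telescope. By Lemma \ref{Lcrude}, their sum is at
most $(m+k)\cdot8a\beta L\le12a\beta mL$. There remain at most $\min(L,T)$ values
of $t$ with $m\le t<m+L$, and for these we use (\ref{crude}). Altogether,
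\[
\sum_{t=m}^{m+T-1}E\Delta_t\le\Bigl(\frac{2\Theta}\beta+2\log n\Bigr)T+16\,a\,mL .
\]
Since $L\le66m/\delta$, this and (\ref{consts}) imply (\ref{general}).
\hfill$\square$

\section{Proofs of the statements about allocation}

\noindent{\bf 1.} {\em Proof of Theorem \ref{Talloc}.}
Let $\F_t$ be the history up to step $t$, and put $p_i:=E_t\xi^i_{t+1}$. A bin must
be sampled in order to be chosen, so (\ref{A}) holds with $a=\min(1,d/n)$.

Suppose that $X^j_t>X^i_t+2b$. Take a sample in $\{1,\dots,n\}^d$ for which $j$ is
admissible. All its entries have loads at least $X^j_t-b>X^i_t+b$; in particular,
it does not contain $i$. Replace every $j$ in it by $i$. In the new sample, $i$ is
the only admissible bin. This map is injective, and its images do not contain $j$.
There are also $2^d-2$ samples that contain both $i$ and $j$ and nothing else, and
for these, too, only $i$ is admissible. Hence
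\begin{equation}\label{pair}
p_i-p_j\ge\frac{2^d-2}{n^d}\ge\frac d{n^d}\ge n^{1-d}a .
\end{equation}
So (\ref{B}) holds with $\delta=n^{1-d}$ and with $2b$ in place of $b$, and
(\ref{general}) gives (\ref{main}). For the greedy rule
$E\Delta_t\to E_\mu\Delta$, and (\ref{stat}) follows on letting $T\to\infty$.
\hfill$\square$

\medskip\noindent{\bf 2.} {\em Proof of Corollary \ref{Cor}.}
Start with the empty system, and let $\Delta(x)$ be the gap at time $x$. Cut time
into slots of length $1/m$ and define an auxiliary discrete system as follows. The
first customer of slot $s$, if there is one, is routed according to $X_{s-1}$,
with the same sample and the same tie-breaking variable as in continuous time. If
accepted, this customer stays for $m$ steps. All other customers of the slot are
ignored. Let $\xi_s$ mark the group that accepts a customer at step $s$, with
$\xi_s=0$ if there is none.

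If $X^j_t>X^i_t$, then group $i$ is not full, while losses can only decrease $p_j$.
So the argument for (\ref{pair}) gives (\ref{A}) and (\ref{B}) with
\[
b=0,\qquad\delta=n^{1-d},\qquad
a=(1-e^{-\lambda/m})\min(1,d/n)\le\lambda/m .
\]
Apply Theorem \ref{Tdrift} with $T=Km$, where $K$ is a positive integer. The last
term in (\ref{general}) is then at most $\lambda/(\delta K)$.

Almost surely, the arrival times and their translates by $1$ are all distinct. For
large $m$, those in $[0,K+1]$ lie in different slots, and then the two systems
agree at the ends of all slots in this interval. Letting $m\to\infty$ and using
Fatou's lemma, we obtain
\[
E\,\frac1K\int_1^{K+1}\Delta(x)\,dx\le
C\Bigl(d\,n^{2d-2}\log n+\frac\lambda{\delta K}\Bigr).
\]
By regeneration, the time average converges almost surely to the stationary mean
as $K\to\infty$. A second use of Fatou's lemma completes the proof.
\hfill$\square$

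\medskip\noindent{\bf 3.} {\em Proof of Proposition \ref{Plow}: the target.}
The rule will imitate a periodic pattern whose period is slightly longer than $m$.
Let $h:=\lfloor bn^2/16\rfloor$ and cut the integers into epochs of $h$ steps. Give
the bins distinct ranks $\pi_t(i)\in\{1,\dots,n\}$, constant on each epoch, in the
following way. One bin travels from rank $1$ to rank $n$, exchanging places with
the bin of the next rank at each change of epoch. When it has arrived, the bin now
at rank $1$ does the same, and so on. The pattern has period $P:=n(n-1)h$, and the
rank sequences of different bins are translates of one another. Set $m:=P-h$, so
that $m\le n^4b$.

Consider the nominal rule in which the sampled bin of larger rank receives the
ball, except that a fair coin decides between adjacent ranks. Under it, bin $i$
receives ball $t$ with probability
\[
r^i_t=\frac{2\pi_t(i)-1+1(\pi_t(i)=1)-1(\pi_t(i)=n)}{n^2}.
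\]
The sum of $r^i_t$ over a period is $P/n$ for each $i$. Hence the nominal loads are
\[
x^i_t:=\sum_{u=t-m+1}^tr^i_u=\frac Pn-\sum_{u=t+1}^{t+h}r^i_u .
\]
A rank changes by at most one within $h$ consecutive steps, so
\begin{equation}\label{target}
\Bigl|x^i_t-\frac Pn+\frac{h\,(2\pi_{t+1}(i)-1)}{n^2}\Bigr|\le\frac{3h}{n^2}.
\end{equation}

\medskip\noindent{\bf 4.} {\em The rule.}
Index the initial balls by $-m+1,\dots,0$, and define the error
\[
\eta_t:=\sum_{u=-m+1}^t(\xi_u-r_u),\qquad t\ge-m .
\]
Its coordinates sum to zero, and $X_t-x_t=\eta_t-\eta_{t-m}$ for $t\ge0$. Put each
initial ball $u$ into a bin that minimizes $\eta^i_{u-1}-r^i_u$. This minimum is
negative, so all coordinates of $\eta_u$ stay at most $1$. The Euclidean norm
therefore satisfies $|\eta_u|\le n^{3/2}$ for $u\le0$. Let $b\ge8n^{3/2}$ and
\[
\tau:=\inf\{t\ge0:\ |\eta_t|>b/8\}.
\]

At a step $t+1$ with $t<\tau$, follow the nominal rule, but decide between adjacent
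ranks in favour of the smaller coordinate of $\eta_t$. From time $\tau$ on, use the
greedy rule. For $t<\tau$ we have $|X^i_t-x^i_t|\le b/4$ for all $i$. If $j$ is
preferred to $i$ at such a step, then $\pi_{t+1}(j)\ge\pi_{t+1}(i)-1$, and
(\ref{target}) gives
\[
X^j_t-X^i_t\le\frac{8h}{n^2}+\frac b2\le b .
\]
Thus the rule is $b$-tolerant. Moreover, for $t<\tau$ the bin $i$ with
$\pi_{t+1}(i)=1$ satisfies
\[
X^i_t-\frac mn\ge\frac{(n-4)h}{n^2}-\frac b4
\ge\frac{(n-8)b}{16}-1\ge\frac{nb}{32}.
\]

\medskip\noindent{\bf 5.} {\em The exit time.}
It remains to show that $\tau$ is exponentially large. Each pair of bins is sampled
with probability $2/n^2$. Summing over the pairs $\{i,j\}$ of adjacent ranks, we get
for $t<\tau$
\[
\langle\eta_t,\,E_t(\eta_{t+1}-\eta_t)\rangle
=-\frac1{n^2}\sum_{\{i,j\}}|\eta^i_t-\eta^j_t|
\le-\frac{\max_i\eta^i_t-\min_i\eta^i_t}{n^2}\le-\frac{|\eta_t|}{n^{5/2}} .
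\]
Also $|\eta_{t+1}-\eta_t|^2\le2$. By concavity of the square root,
\[
E_t|\eta_{t+1}|-|\eta_t|\le-n^{-5/2}+|\eta_t|^{-1}\le-\tfrac12n^{-5/2}
\qquad\mbox{if }\ |\eta_t|\ge2n^{5/2}.
\]
The increments are bounded, so a second order expansion of the exponential, as in
\cite{Hajek}, provides $\alpha_n>0$ and $K_n<\infty$ that depend only on $n$ and
satisfy
\[
E_te^{\alpha_n|\eta_{t+1}|}\le e^{\alpha_n|\eta_t|}+K_n,\qquad t<\tau .
\]
Stopping at $\tau$ gives
\[
\Pr(\tau\le t)\le\bigl(e^{\alpha_nn^{3/2}}+K_nt\bigr)\,e^{-\alpha_nb/8}.
\]
For $t=\lfloor e^{\alpha_nb/16}\rfloor$ and large $b$, the right hand side is less
than $1/2$. The proposition follows with $c_n=\alpha_n/16$. \hfill$\square$

\medskip\noindent
{\em Remark 4.} Two questions are not answered here. The first is the true
dependence on $n$ in (\ref{stat}); in particular, we do not know whether the exact
greedy rule retains the excess $\log_2\log n+O(1)$. Proposition \ref{Plow} concerns
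large $b$ and does not decide this. The second is whether moments of $\Delta$ of
order greater than one are bounded uniformly in $m$. The inequality (\ref{drift})
controls only the mean.

\end{document}
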